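# Nonlinear polarization waves of finite energy in arbitrary miscible Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamchatnov, Kartashov, Larré and Pavloff obtained the Gardner equation for polarization waves in a two-component condensate by a formal expansion, for equal masses, equal densities and nearly equal intra-species interactions. We remove these restrictions. Every coupled miscible mixture has exactly one density ratio at which the quadratic nonlinearity vanishes, and the cubic nonlinearity is then focusing precisely when the species repel. For repelling species we prove that the Gardner equation holds on its full nonlinear time scale, locally in space and uniformly over all states of small energy. The initial state need not be smooth, slowly varying, or confined to one sound mode. The density waves that it contains only displace the polarization wave, by an amount that we compute and that can be comparable to its width.

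## I. Introduction

A miscible two-component Bose-Einstein condensate carries two kinds of sound. The components oscillate in phase in a density wave and out of phase in a polarization wave. Kamchatnov, Kartashov, Larré and Pavloff [1] found that the quadratic nonlinearity of the polarization wave is small in an almost symmetric mixture. The Korteweg-de Vries (KdV) equation must then be replaced by the Gardner equation.

The Gardner equation was later derived for coherently coupled condensates [2]. Cubic reductions were also obtained from multiphase modulation theory, with coupled Schrödinger equations as an example, and related to the loss of genuine nonlinearity [3]. Polarization waves of finite amplitude have been described when all interaction constants are close [4,5]. These reductions are formal, and they presuppose that the other modes follow the wave under study.

The KdV limit of the Gross-Pitaevskii (GP) equation has been proved for one component [6–9] and for several components with coinciding sound velocities [10]. For the modified KdV limit of scalar equations, Chiron obtained a partial justification [11]. These theorems require the initial state to be a long wave, with uniform bounds on derivatives of its rescaled profile.

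In the Gardner regime the preparation of the initial state is a serious issue. A disturbance of amplitude $\epsilon$ and width $\epsilon^{-1}$ generally excites all the modes. Its density part steepens in a time of order $\epsilon^{-2}$, long before the Gardner time $\epsilon^{-3}$, so one cannot expect the solution to remain slowly varying.

Here we obtain the Gardner equation for arbitrary masses and miscible interactions. For inter-species repulsion we prove its validity from a bound on the energy alone. The key fact is that, in the frame of the slower sound, all other excitations carry a momentum flux of the same sign. This gives a smoothing estimate of Kato's type [12]. Momentum monotonicity was used earlier for the stability of scalar dark solitons [13].

## II. Hydrodynamic equations and sound modes

We consider the GP system

$$
i\partial_t\psi_j+\frac{1}{2m_j}\partial_x^2\psi_j-\sum_{k=1}^2 g_{jk}\big(|\psi_k|^2-\rho_k\big)\psi_j=0,\qquad j=1,2, \tag{1}
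$$

with background densities $\rho_j>0$. The symmetric matrix $g$ is positive definite (miscibility), and $g_{12}\ne0$. Reference [1] corresponds to $m_j=1$, $\rho_j=\rho_0/2$, $g_{11}=\alpha_1+\delta$, $g_{22}=\alpha_1-\delta$ and $g_{12}=\alpha_2$.

The conserved energy is

$$
E=\int\Big[\sum_j\frac{|\partial_x\psi_j|^2}{2m_j}+\frac12\sum_{j,k}g_{jk}(|\psi_j|^2-\rho_j)(|\psi_k|^2-\rho_k)\Big]dx .
$$

Finite-energy solutions are constructed as in the scalar case [14]. One writes $\psi$ as a smooth reference profile plus an $H^1$ function, on which the nonlinearity is locally Lipschitz, and continues the solution globally using $E$. These solutions are limits of smooth ones, so the conservation laws below hold for them as distributions.

For $r_j=|\psi_j|/\sqrt{\rho_j}$ we have

$$
\Big|\int_1^{r_j}|y^2-1|\,dy\Big|\le\int|r_j^2-1|\,|\partial_xr_j|\,dx\le CE .
$$

Thus $\psi_j$ has no zeros when $E$ is small. We set $|\psi_j|^2=\rho_j(1+n_j)$ and $v_j=\partial_x\arg\psi_j/m_j$. At all times,

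$$
\sup_x|n|^2+\int\big(|n|^2+|v|^2+|n_x|^2\big)dx\le CE. \tag{2}
$$

Products and functions of two-component vectors are taken componentwise, and

$$
\langle a\rangle=m_1\rho_1a_1+m_2\rho_2a_2,\qquad L_{jk}=\frac{g_{jk}\rho_k}{m_j},\qquad d_j=\frac1{4m_j^2}.
$$

Equation (1) becomes

$$
n_t+(v+nv)_x=0,\qquad v_t+\big(Ln+\tfrac12v^2-Q\big)_x=0, \tag{3}
$$

$$
Q=d\Big[\partial_x^2\ln(1+n)+\frac{n_x^2}{2(1+n)^2}\Big].
$$

The matrix $L$ is symmetric and positive for the scalar product $\langle ab\rangle$. Let $e$ and $f$ be its orthonormal eigenvectors, with $e_1e_2<0<f_1f_2$:

$$
Le=c^2e,\qquad Lf=c_d^2f .
$$

Here $c>0$ is the velocity of polarization sound and $c_d>0$ that of density sound. Since $c_d^2-c^2=L_{12}(f_2/f_1-e_2/e_1)$, polarization sound is the slower one exactly when $g_{12}>0$.

We label the four modes by their velocities $s\in\{\pm c,\pm c_d\}$. With $e_{\pm c}=e$ and $e_{\pm c_d}=f$, put

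$$
u_s=\tfrac12\langle e_s(n+v/s)\rangle,\qquad\text{so that}\qquad n=\sum_su_se_s,\quad v=\sum_s s\,u_se_s . \tag{4}
$$

Then (3) takes the exact form

$$
\partial_tu_s+\partial_x(su_s+F_s)=0,\qquad
F_s=\Big\langle e_s\Big(\frac{nv}2+\frac{v^2}{4s}-\frac Q{2s}\Big)\Big\rangle, \tag{5}
$$

and

$$
E=\int\Big[\sum_ss^2u_s^2+\frac12\Big\langle nv^2+\frac{d\,n_x^2}{1+n}\Big\rangle\Big]dx. \tag{6}
$$

We follow the right-moving polarization amplitude $u=u_c$ and write $w^2=\sum_{s\ne c}u_s^2$.

## III. Evolution equation for weakly nonlinear polarization waves

### A. Quadratic nonlinearity

Substituting (4) into the fluxes gives

$$
F_c=\frac A2u^2+u\sum_{s\ne c}\Big(s+\frac c2\Big)\langle e^2e_s\rangle u_s-\frac{\langle eQ\rangle}{2c}+O(w^2), \tag{7}
$$

$$
F_s=\frac{c(2s+c)}{4s}\langle e^2e_s\rangle u^2-\frac{\langle e_sQ\rangle}{2s}+O(|u|w+w^2). \tag{8}
$$

The remainders are quadratic polynomials in the mode amplitudes. The coefficients of quadratic nonlinearity and of dispersion are

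$$
A=\frac{3c}2\langle e^3\rangle,\qquad D=\frac{\langle d\,e^2\rangle}{2c}. \tag{9}
$$

Write $e\propto(1,-\lambda)$ with $\lambda>0$, and let $\gamma_{jk}=g_{jk}/(m_jm_k)$. The condition $A=0$ and the eigenvector equation are together equivalent to

$$
\frac{m_1\rho_1}{m_2\rho_2}=\lambda^3,\qquad
\gamma_{11}\lambda^3+\gamma_{12}\lambda^2-\gamma_{12}\lambda-\gamma_{22}=0. \tag{10}
$$

The cubic is negative at zero and positive at infinity, so it has one or three positive roots, counted with multiplicity. Three positive roots would give

$$
9\le\Big(\sum_i\lambda_i\Big)\Big(\sum_i\lambda_i^{-1}\Big)=\frac{g_{12}^2}{g_{11}g_{22}}<1,
$$

which is impossible. Hence *every coupled miscible mixture has exactly one density ratio at which $A$ vanishes*. We call this ratio critical. For example, with equal masses and $g_{11}:g_{12}:g_{22}=10:1:1$, it is $\rho_1/\rho_2=1/8$.

### B. Cubic nonlinearity

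We first compute the cubic term formally. The calculation is justified in Sec. IV for $g_{12}>0$.

Near $x=ct$, a mode $s\neq c$ consists of a free wave arriving from the initial state and a part forced by $u$. Equations (5) and (8) give

$$
u_s\simeq z_s(t)-\frac{c(2s+c)}{4s(s-c)}\langle e^2e_s\rangle u^2,\qquad z_s(t)=u_s\big((c-s)t,0\big). \tag{11}
$$

We insert this in (7). The mode $s=-c$ enters with the factor $\langle e^3\rangle$ and drops out near the critical ratio. For the other two we use

$$
\sum_{s=\pm c_d}\frac{(2s+c)^2}{s(s-c)}=\frac{2(4c_d^2+5c^2)}{c_d^2-c^2}. \tag{12}
$$

The result is the Gardner equation in a displaced frame,

$$
u_t+(c+\dot\Delta)u_x+Auu_x-Bu^2u_x-Du_{xxx}=0, \tag{13}
$$

where, with $b=\langle e^2f\rangle\neq0$,

$$
B=\frac{3c\,b^2}{4}\,\frac{4c_d^2+5c^2}{c_d^2-c^2},\qquad
\Delta(t)=b\sum_{s=\pm c_d}\Big(s+\frac c2\Big)\int_0^tz_s(t')\,dt'. \tag{14}
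$$

The coefficient $B$ never vanishes and has the sign of $g_{12}$. The equation is therefore focusing for repelling species and defocusing for attracting ones.

For the parameters of Ref. [1], take $e_2>0$, so that $u\simeq\sqrt{\rho_0}\,\theta'$ in terms of the polarization angle used there. To leading order in $\delta$,

$$
\sqrt{\rho_0}\,A=\frac{9c\delta}{4\alpha_2},\qquad \rho_0B=\frac{3c(9\alpha_1-\alpha_2)}{8\alpha_2},\qquad D=\frac1{8c},
$$

in agreement with that paper.

### C. Range of validity

For $0<\mu\le1$ introduce

$$
\xi=\epsilon(x-ct),\quad \tau=\epsilon^3t,\quad (n,v,u)=\mu\epsilon\,(N,V,U),\quad X(\tau)=\epsilon\Delta(t).
$$

With the displacement removed, Eq. (13) reads

$$
\theta_\tau+\alpha\theta\theta_\xi-\beta\theta^2\theta_\xi-D\theta_{\xi\xi\xi}=0,\qquad \alpha=\frac{\mu A}\epsilon,\quad\beta=\mu^2B. \tag{15}
$$

Finite energy only ensures $U(\cdot,0)\in L^2$. We therefore call $\theta$ a *Kato solution* if it is weakly continuous from $[0,T]$ to $L^2(\mathbb R)$, solves (15) as a distribution, and satisfies

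$$
\sup_{\xi_0}\int_0^T\!\!\int_{|\xi-\xi_0|<1}\theta_\xi^2\,d\xi\,d\tau<\infty. \tag{16}
$$

The following auxiliary facts are proved in the Appendix.

**Lemma.** *Let $\alpha\in\mathbb R$, $\beta\ge0$ and $D>0$. Every real $L^2$ datum has exactly one Kato solution, and its $L^2$ norm is constant. If the data converge weakly and the coefficients converge within this range, the solutions converge in $L^2_{\rm loc}(\mathbb R\times[0,T])$.*

Our main result is as follows.

**Theorem.** *Fix the masses, a positive definite matrix $g$ with $g_{12}>0$, and numbers $M\ge1$, $T>0$. There is a function $r(\epsilon)$, tending to zero as $\epsilon\to0$, with the following property. Let $\epsilon$ be small, $0<\mu\le1$ and $M^{-1}\le\rho_j\le M$. Take any solution of (1) such that*

$$
E\le M\mu^2\epsilon,\qquad \mu|A|\le M\epsilon. \tag{17}
$$

*Let $\theta$ be the Kato solution of (15) with $\theta(\cdot,0)=U(\cdot,0)$. Then*

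$$
\int_0^T\!\!\int_{|\xi|<M}\Big(\big|N-e\,\theta(\xi-X,\tau)\big|^2+\big|V-c\,e\,\theta(\xi-X,\tau)\big|^2\Big)d\xi\,d\tau\le r(\epsilon). \tag{18}
$$

The choice $\mu=1$ gives the Gardner regime, for density ratios within $O(\epsilon)$ of the critical one. The choice $\mu=\epsilon$ gives the KdV regime at any ratio.

Every state of small energy $E>0$ is covered. Indeed, (17) holds with

$$
\epsilon=\max\{E,(A^2E)^{1/3}\},\qquad \mu^2=E/\epsilon,
$$

and then either $\beta=B$ or $|\alpha|=1$. Translating or reflecting $x$ gives the same statement for any other window and for the left-moving wave.

## IV. Proof of the Gardner limit

Constants in this section are uniform under the hypotheses of the theorem. For $s\ne c$ put

$$
u_s=\mu\epsilon^2W_s(\xi,\tau),\qquad z_s=\mu\epsilon^2Z_s(\tau).
$$

Then

$$
N=eU+\epsilon\sum_{s\ne c}W_se_s,\qquad V=ceU+\epsilon\sum_{s\ne c}sW_se_s. \tag{19}
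$$

By (2) and (17), the fields $N,V,U$ are bounded in $L^2(\mathbb R)$ at all times, and $\sup|n|\le C\sqrt\epsilon$. Also,

$$
\int_0^TZ_s^2\,d\tau\le\frac{1}{|c-s|\mu^2\epsilon}\int u_s(x,0)^2dx\le C,
$$

so $X$ is bounded in $H^1(0,T)$. The energy bounds $W_s$ and $N_\xi$ only by $C/\epsilon$. The first step gains this missing power of $\epsilon$ after integration in time.

### A. Escape of the other modes

A direct calculation gives

$$
nQ_x=d\,\partial_x\Big[\partial_x^2\big(n-\ln(1+n)\big)-\frac{(3+2n)n_x^2}{2(1+n)^2}\Big].
$$

Together with (3) and (4), this yields the momentum balance

$$
(\partial_t+c\partial_x)\langle nv\rangle+\partial_x\Pi=\partial_x^3\big\langle d\,(n-\ln(1+n))\big\rangle, \tag{20}
$$

$$
\Pi=\sum_ss(s-c)u_s^2+\langle nv^2\rangle+\Big\langle\frac{d\,(3+2n)n_x^2}{2(1+n)^2}\Big\rangle .
$$

Because $c<c_d$, we have $s(s-c)>0$ for all three modes $s\ne c$.

For the cubic term, note that $n=\langle en\rangle e+O(w)$ and $v=cn+O(w)$. Hence

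$$
\langle nv^2\rangle=c^2\langle e^3\rangle\langle en\rangle^3+O\big(|n|^2w+|n|w^2\big).
$$

Young's inequality and the smallness of $n$ give

$$
\Pi\ge C^{-1}\big(w^2+|n_x|^2\big)-C\big(|A||n|^3+|n|^4\big).
$$

In the stretched variables, using $|\alpha|\le M$ and $\mu\le1$, this becomes

$$
\frac{\Pi}{\mu^2\epsilon^4}\ge C^{-1}\big(|W|^2+|N_\xi|^2\big)-C\big(|N|^2+|N|^4\big).
$$

Divide (20) by $\mu^2\epsilon^5$, multiply by $\tanh(\xi-\xi_0)$, and integrate over $\xi$ and $\tau$. The terms at $\tau=0,T$ and the right-hand side are bounded by the $L^2$ bounds on $N$ and $V$. With $\omega=\operatorname{sech}^2(\xi-\xi_0)$ we obtain

$$
\iint\omega\big(|W|^2+|N_\xi|^2\big)\le C+C\iint\omega|N|^4 .
$$

Since $|\omega'|\le2\omega$, at each time

$$
\int\omega|N|^4\le\|N\|_2^2\,\sup_\xi\big(\omega|N|^2\big)\le C+C\Big(\int\omega|N_\xi|^2\Big)^{1/2}.
$$

The quartic term can thus be absorbed, leaving

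$$
\sup_{\xi_0}\int_0^T\!\!\int\omega\,\big(|W|^2+|N_\xi|^2\big)\,d\xi\,d\tau\le C. \tag{21}
$$

### B. Convergence of the polarization amplitude

It suffices to show that every admissible sequence with $\epsilon\to0$ has a subsequence along which the integral in (18) tends to zero. We may assume that $\rho_j$, $\mu$ and $\alpha$ converge, and hence so do all coefficients. We may also assume that $U(\cdot,0)$, $Z_s$ and $W_s$ converge weakly in $L^2(\mathbb R)$, $L^2(0,T)$ and $L^2_{\rm loc}$, respectively. Then $X$ converges uniformly. Limits of functions carry a bar, and limits of coefficients keep their names.

Write $Q=\mu\epsilon^3\tilde Q$, where

$$
\tilde Q=d\,\partial_\xi^2\big[N+O(\epsilon|N|^2)\big]+O(\epsilon|N_\xi|^2). \tag{22}
$$

Equations (5) and (7) give $U_\tau+G_\xi=0$ with

$$
G=\frac\alpha2U^2+\mu U\sum_{s\ne c}\Big(s+\frac c2\Big)\langle e^2e_s\rangle W_s-\frac{\langle e\tilde Q\rangle}{2c}+O(\epsilon|W|^2). \tag{23}
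$$

For each test function $\zeta(\xi)$, estimate (21) therefore implies

$$
\Big|\int\zeta\,[U(\tau_2)-U(\tau_1)]\,d\xi\Big|\le C_\zeta\big(|\tau_2-\tau_1|^{1/2}+\epsilon\big).
$$

By the Arzelà-Ascoli argument, a subsequence of $U(\tau)$ converges weakly in $L^2$, uniformly in $\tau$, to a weakly continuous limit $\bar U(\tau)$.

Next, $U=\langle eN\rangle-\epsilon W_{-c}$. By (21), mollifying $U$ in $\xi$ on a scale $\nu$ changes it by $O(\nu+\epsilon)$ in $L^2_{\rm loc}$. For fixed $\nu$, the mollified functions converge pointwise and boundedly. Hence

$$
U\to\bar U\quad\text{strongly in }L^2_{\rm loc}(\mathbb R\times[0,T]). \tag{24}
$$

By (19) and (21), also $N\to e\bar U$ and $V\to ce\bar U$ in this space, and $\bar U$ satisfies (16).

### C. Density waves inside the pulse

We now prove the limiting form of (11). For $s\ne c$, let

$$
H_s=\frac{(s-c)u_s+F_s}{\mu\epsilon^2}
$$

be the scaled flux through a point moving with velocity $c$. Take $\zeta\in C_c^\infty$ with $\int\zeta=1$, and let $\Theta$ be its primitive vanishing at $-\infty$. Fix $t_1=\tau_1/\epsilon^3$ with $\tau_1\le T$. We test (5) against

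$$
\Xi(x,t)=\Theta\big(\epsilon(x-ct)\big)-\Theta(y),\qquad y=\epsilon^2\big[x-ct_1-s(t-t_1)\big],
$$

which has compact support in $x$. This gives

$$
\Big[\int\Xi\,u_s\,dx\Big]_{0}^{t_1}
=\frac\mu\epsilon\int_0^{\tau_1}\!\!\int\zeta H_s\,d\xi\,d\tau-\int_0^{t_1}\!\!\int\epsilon^2\zeta(y)F_s\,dx\,dt. \tag{25}
$$

By (2), $F_s$ is a function of $L^1$ norm $O(E)$ plus the second derivative of a function of $L^2$ norm $O(\sqrt E)$. The last term of (25) is thus at most $Ct_1(\epsilon^2E+\epsilon^5\sqrt E)\le C\mu$ in absolute value.

The integral of $|u_s|$ over a set of length $O(\epsilon^{-2})$ is $O(\mu\epsilon^{-1/2})$. At $t=t_1$, the bounded function $\Xi$ is supported in such a set. At $t=0$, it agrees outside such a set with $\mathbf 1_{x>0}-\mathbf 1_{x>(c-s)t_1}$. The left-hand side of (25) is therefore

$$
-\int_0^{(c-s)t_1}u_s(x,0)\,dx+O(\mu\epsilon^{-1/2})
=\frac\mu\epsilon\Big[(s-c)\int_0^{\tau_1}Z_s\,d\tau+O(\sqrt\epsilon)\Big].
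$$

Since $\zeta$ and $\tau_1$ are arbitrary, $H_s$ tends to $(s-c)\bar Z_s$ as a distribution. Its limit can also be computed from (8), (21), (22) and (24). Comparing the two expressions gives

$$
\bar W_s=\bar Z_s-\mu\,\frac{c(2s+c)}{4s(s-c)}\langle e^2e_s\rangle\bar U^2 . \tag{26}
$$

### D. The limiting equation

By (24), the products $UW_s$ in (23) tend to $\bar U\bar W_s$ as distributions. The term $s=-c$ disappears because $\mu\langle e^3\rangle=O(\epsilon)$. Equations (26) and (12) now give

$$
\bar U_\tau+\partial_\xi\Big(\bar X'\,\bar U+\frac\alpha2\bar U^2-\frac\beta3\bar U^3-D\bar U_{\xi\xi}\Big)=0 .
$$

Since $\bar X\in H^1(0,T)$, test functions may be translated by $\bar X(\tau)$. It follows that $\bar\theta(\xi,\tau)=\bar U(\xi+\bar X(\tau),\tau)$ is a Kato solution of (15) with datum $\bar U(\cdot,0)$.

By the Lemma, the comparison solutions $\theta$ in (18) converge to this same $\bar\theta$ in $L^2_{\rm loc}$. As $X\to\bar X$ uniformly, $\theta(\xi-X,\tau)\to\bar U$ there too. Combined with $N\to e\bar U$ and $V\to ce\bar U$, this proves the theorem. ∎

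## V. Weakly nonlinear waves in a repulsive mixture

In this section $g_{12}>0$ and $\mu=1$. The background tends to a critical one in such a way that $\alpha=A/\epsilon$ converges, and (15) is taken with its limiting coefficients.

### A. Solitons and breathers

Suppose that only the polarization mode is excited initially: $N=e\theta_0$ and $V=ce\theta_0$ with a fixed $\theta_0\in H^1$. Then $X=0$. Conservation of the energy (6) gives, uniformly in $\tau$,

$$
c^2\|U\|_2^2+\epsilon^2\sum_{s\ne c}s^2\|W_s\|_2^2\le c^2\|\theta_0\|_2^2+o(1).
$$

By Sec. IV, $U(\tau)$ tends weakly to the solution $\theta(\tau)$ with datum $\theta_0$, uniformly in $\tau$. The curve $\theta$ has constant norm, so it is strongly continuous and has compact range. Thus $\int U\theta\,d\xi\to\|\theta_0\|_2^2$ uniformly. Expanding $\|U-\theta\|_2^2$ and using (19), we find

$$
\sup_{0\le\tau\le T}\Big(\|N-e\theta\|_{L^2(\mathbb R)}+\|V-ce\theta\|_{L^2(\mathbb R)}\Big)\to0. \tag{27}
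$$

For these data the convergence holds on the whole line and at every time. It applies to the breathers discussed in Ref. [1], and to the solitons of both polarities

$$
\theta=\frac{6Dk^2}{-\alpha\pm\sqrt{\alpha^2+6\beta Dk^2}\,\cosh[k(\xi+Dk^2\tau)]}.
$$

It also applies to the algebraic soliton $\theta=(2\alpha/\beta)\big[1+\alpha^2\xi^2/(6\beta D)\big]^{-1}$. In every miscible repulsive mixture, each of these waves is followed by true GP solutions over any fixed number of Gardner times.

### B. Collisions with density waves

Add to such a wave a counter-propagating density pulse of any shape and of energy $O(\epsilon)$. By the theorem, the local polarization profile is unchanged at leading order. Once the pulse has crossed it, Eq. (14) gives the displacement

$$
\Delta=-\frac{b\,(2c_d-c)}{2(c_d+c)}\int u_{-c_d}(x,0)\,dx . \tag{28}
$$

A pulse of height $\epsilon^2$ and length $\epsilon^{-3}$ has energy of order $\epsilon$. It gives $\Delta$ of order $\epsilon^{-1}$, which is the soliton width. Thus (18) would be false without the displacement, although this pulse is much lower than the soliton.

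### C. Phase imprinting

At the critical ratio, imprint a phase on one component:

$$
\psi_1=\sqrt{\rho_1}\exp[i\varphi(\epsilon x)],\qquad \psi_2=\sqrt{\rho_2}.
$$

Let $\varphi'\ge0$ be smooth and rapidly decaying, with a single hump and total area $\varphi_0$. All four modes are excited with comparable amplitudes. The theorem applies with $\alpha=0$, $X=O(\epsilon)$ and $U(\xi,0)=\rho_1e_1\varphi'(\xi)/(2c)$.

The Zakharov-Shabat potential of the resulting modified KdV problem is $\sqrt{B/(6D)}\,U(\xi,0)$. For a real single-hump potential of one sign and absolute area $S_0$, Klaus and Shaw [15] proved that the eigenvalues are purely imaginary. Their number in the upper half-plane is the number of integers $k\ge1$ with $(2k-1)\pi/2<S_0$.

The limiting wave therefore contains no breathers. It contains one soliton for each $k\ge1$ such that

$$
\varphi_0>(2k-1)\varphi_*,\qquad \varphi_*=\frac{\pi c}{\rho_1|e_1|}\sqrt{\frac{6D}{B}} . \tag{29}
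$$

For the symmetric mixture, $\varphi_*=2\pi\sqrt{2\alpha_2/(9\alpha_1-\alpha_2)}$.

## VI. Conclusion

The Gardner regime does not require nearly identical species. It is reached in any coupled miscible mixture by tuning the populations to the unique ratio (10). For repelling species, the Gardner equation is a rigorous limit of the GP system, uniformly over states of small energy, once the displacement (14) is included.

The proof uses compactness and gives no rate for $r(\epsilon)$. For attracting species, including the solibores of Ref. [1], Eq. (13) remains a formal result. Polarization sound is then the faster one, and the quadratic flux in (20) is indefinite.

## Appendix: Kato solutions of the Gardner equation

**Existence.** We follow Kato [12]. Smooth decaying data give global smooth solutions, which obey

$$
(\theta^2)_\tau+\big(\tfrac23\alpha\theta^3-\tfrac12\beta\theta^4+3D\theta_\xi^2\big)_\xi=D(\theta^2)_{\xi\xi\xi}.
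$$

The argument of Sec. IV A bounds (16) in terms of $T$ and upper bounds for $\|\theta_0\|_2$, $|\alpha|$, $\beta$, $D$ and $1/D$. On a unit interval $I$,

$$
\|\theta\|_{L^6(I)}^6\le C\|\theta\|_{L^2(I)}^4\|\theta\|_{H^1(I)}^2,
$$

so $\theta^3$ is bounded in $L^2_{\rm loc}$. For any $L^2$ datum, the compactness argument of Sec. IV B then yields a Kato solution with the same bound and with $\|\theta(\tau)\|_2\le\|\theta_0\|_2$.

Once uniqueness is known, the same compactness argument proves the continuity statement of the Lemma. Applying the norm inequality to the reversed solution $\theta(-\xi,\tau_1-\tau)$ proves conservation of the norm.

**Uniqueness.** For $\beta=0$ the equation is either linear or KdV. Zhou [16] proved that KdV has at most one weak solution in $L^\infty(0,T;L^2(\mathbb R))$ with a given datum.

The uniqueness theorems of Refs. [17,18] concern the defocusing cubic term, so we include a proof for $\beta>0$. It combines the evolution of Weyl solutions [19] with Bennewitz's argument for the Borg-Marchenko theorem [20].

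Put $q=\sqrt{\beta/(6D)}\,(\theta-\alpha/(2\beta))$ and $y=\alpha^2\tau/(4\beta)-\xi$, and in this Appendix let $t=D\tau$. Then

$$
q_t+q_{yyy}+6q^2q_y=0 .
$$

Uniformly over unit intervals in $y$, the function $q$ is bounded in $L^\infty_tL^2_y\cap L^6_{t,y}$, and $q_y$ is bounded in $L^2_{t,y}$.

*1. The Lax pair.* Fix $\zeta\in C_c^\infty$ with $\int\zeta=1$. Define $p$ by

$$
p_y=q,\qquad \int\zeta p\,dy=-\int_0^t\!\!\int(\zeta''q+2\zeta q^3)\,dy\,dt' .
$$

Then $p$ is continuous, $p_t=-q_{yy}-2q^3$, and $p(\cdot,0)$ depends only on the initial datum.

With the Pauli matrices $\sigma_1,\sigma_3$, set $J=\sigma_3\sigma_1$, $R(a)=\exp(aJ)$ and $\hat\sigma_k=R(-p)\sigma_kR(p)$. For $\kappa\in\mathbb C$, the usual Lax pair in this rotating gauge is

$$
\mathcal U=\kappa\hat\sigma_3,\qquad
\mathcal V=-(4\kappa^3+2\kappa q^2)\hat\sigma_3-2\kappa q_y\hat\sigma_1-4\kappa^2qJ .
$$

For any smooth $p$, with $q=p_y$,

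$$
K\equiv\mathcal U_t-\mathcal V_y+[\mathcal U,\mathcal V]=2\kappa\,(p_t+p_{yyy}+2p_y^3)\,\hat\sigma_1 .
$$

Mollify $p$ in $y$. As the mollification is removed, $\mathcal U$ converges locally uniformly, $\mathcal V$ converges in $L^1_{\rm loc}$, and $K\to0$ in $L^1_{\rm loc}$. Along a subsequence, $\mathcal V$ converges in $L^1_t$ on some line $y=y_0$, for all $\kappa$.

Starting from the identity at $(y_0,0)$, solve $\Phi_t=\mathcal V\Phi$ on that line and then $\Phi_y=\mathcal U\Phi$ off it. These matrices converge locally uniformly. The defect $Y=\Phi_t-\mathcal V\Phi$ vanishes at $y_0$ and obeys $Y_y=\mathcal UY+K\Phi$, so it tends to zero in $L^1_{\rm loc}$.

The limit $\Phi$ is continuous. It solves the $y$ equation for every $t$, and the $t$ equation for almost every $y$. Normalize it by $\Phi(0,0)=1$. At fixed $(y,t)$ it is entire in $\kappa$, has determinant one, equals $1$ at $\kappa=0$, and is bounded by $\exp[C(1+|\kappa|^3)]$.

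*2. Decaying solutions.* Let $|\kappa|$ be large, with $|\operatorname{Re}\kappa|\ge|\kappa|/4$. At each time, the map

$$
\eta\mapsto(\partial_y+2\kappa)^{-1}\big[q+\kappa(2\eta-\sin2\eta)\big]
$$

is a contraction on a small ball of $L^\infty$. It gives a solution of

$$
\eta_y+\kappa\sin2\eta=q,\qquad \|\eta\|_\infty\le C|\kappa|^{-1/2}. \tag{A1}
$$

The vector

$$
\phi=\exp(\ell)\,R(\eta-p)\binom10,\qquad \ell_y=\kappa\cos2\eta, \tag{A2}
$$

solves $\phi_y=\mathcal U\phi$ and decays as $y\operatorname{Re}\kappa\to-\infty$. Wronskians are constant, so any solution tending to zero along a sequence in that direction is a multiple of it.

Take (A2) at $t=0$ with $\ell(0,0)=0$, and evolve it by $\Phi$. Every unit interval contains a point at which the $t$ equation holds and $\int|\mathcal V|\,dt\le C|\kappa|^3$. By Gronwall's inequality, the decay persists along these points. Thus $\phi$ has the form (A2) at all times, and $\ell$ can be chosen continuous.

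*3. Large $\kappa$.* Since $\exp(2\ell)=\phi^T\phi$, the $t$ equation gives

$$
\ell_t=-(4\kappa^3+2\kappa q^2)\cos2\eta+2\kappa q_y\sin2\eta .
$$

Put $h=\ell-\kappa y+4\kappa^3t$ and $S=\sin^2\eta$. Eliminating $q$ by (A1), we get

$$
h_y=-2\kappa S,\qquad h_t=8\kappa^3S^2(3-2S)-6\kappa\eta_y^2\cos2\eta+2\kappa S_{yy}. \tag{A3}
$$

Regard (A1) and its derivative as linear equations for $\eta$ and $\eta_y$, with coefficients $2\kappa+O(1)$. Integrating from infinity gives

$$
|\eta|\le k*|q|,\qquad |\eta_y|\le k*|q_y|,\qquad k(y)=\exp(-|\kappa y|/4),
$$

the second bound for almost every $t$. There are no boundary terms, because $\eta$ is bounded and, by (A1), $\eta_y$ is bounded along a sequence tending to either infinity.

As $\|k\|_1=8/|\kappa|$, the local norms of $\eta$ in $L^\infty_tL^2_y\cap L^4_{t,y}$ and of $\eta_y$ in $L^2_{t,y}$ are $O(|\kappa|^{-1})$. By (A3), the variation of $h$ on bounded $y$ intervals and the change of $\int\zeta h\,dy$ in time are both $O(|\kappa|^{-1})$. Since $h(0,0)=0$, we obtain $h(y,t)=O(|\kappa|^{-1})$.

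The vector $J^{-1}\phi(-\kappa)$ solves the same Lax pair as $\phi(\kappa)$. These two columns form a matrix

$$
\Psi=\Phi\,\Psi(0,0)=R(-p)\,[1+o(1)]\exp\big[(\kappa y-4\kappa^3t)\sigma_3\big],
$$

and $\Psi(0,0)$ depends only on the initial datum.

*4. Comparison.* For two Kato solutions with the same datum, at fixed $(y,t)$,

$$
\Phi_1\Phi_2^{-1}=\Psi_1\Psi_2^{-1}\to R(p_2-p_1)
$$

as $\kappa\to\infty$ with $|\operatorname{Re}\kappa|\ge|\kappa|/4$. The left-hand side is entire of order at most three. The two remaining sectors have opening $2\arcsin(1/4)<\pi/3$, so the Phragmén-Lindelöf theorem shows that it is bounded.

By Liouville's theorem it equals its value $1$ at $\kappa=0$. Hence $p_2-p_1\in2\pi\mathbb Z$ everywhere. This difference is continuous and vanishes at $t=0$, so $p_1=p_2$ and $q_1=q_2$. ∎
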